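\documentclass{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Mreg}{M_{(\mathrm{reg})}}
\newcommand{\Msing}{M_{(\mathrm{sing})}}
\newcommand{\Etriv}{E_{\mathrm{triv}}}
\newcommand{\Etwist}{E_{\mathrm{twist}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

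\begin{document}

\title[$5$-dimensional contact $\SO(3)$-manifolds]{$5$-dimensional
  contact $\SO(3)$-manifolds and their moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Niederkr\"uger's classification of closed
  contact $5$-manifolds with an $\SO(3)$-action.

  Invariant contact forms with a given moment map and orientation form
  a convex set, and near the singular orbits the moment map has an
  elementary normal form. These two facts reduce the equivalence
  problem to extending a diffeomorphism and a circle-valued function
  over a surface.
\end{abstract}

\maketitle

A closed $5$-dimensional contact $\SO(3)$-manifold is determined by a
$3$-dimensional cross-section, by its singular orbits, and by an
integer that records how the two are attached. This was proved by
Niederkr\"uger \cite{Nie04}. His argument builds a contactomorphism
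of the cross-sections and then repairs its extension, which need not
be smooth at the singular orbits. It uses an equivariant contact
neighborhood theorem, the theory of contact circle actions in
dimension~$3$, two cut-off constructions with estimates, and three
Gray--Moser deformations.

Here we ignore the contact form until the last step. Once the moment
map is fixed, $\alpha\wedge d\alpha^2$ is an \emph{affine} function of
$\alpha$ (Lemma~\ref{convex}). It is therefore enough to find an
equivariant diffeomorphism that respects the orientation and, up to a
positive factor, the moment map. Near the singular orbits one
Gram--Schmidt step provides it, for all three orbit models at once
(Lemma~\ref{normal form}), and the rest is topology of surfaces. Gray
stability is applied a single time, and none of the other tools just
listed is needed.

\subsection*{Acknowledgments}
The theorem, its invariants and the local models are due to
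Niederkr\"uger \cite{Nie04,Nie05}. So are the ideas of marking the
boundary of the cross-section by stabilizers and of gluing along a
collar, and the argument for Lemma~\ref{zero set}. Trading a form for
its moment map is a strategy of Karshon and Tolman
\cite[Section~3]{KT01}, which Chiang \cite[Section~3]{Chi05} applied
to Hamiltonian $\SO(3)$-actions. Lemma~\ref{convex} is a contact
counterpart of their lemmas, and a relative of the uniqueness theorem
of Lutz \cite{Lut77} in dimension~$3$.

\setcounter{section}{-1}
\section{Notation}

Throughout, $G=\SO(3)$. Its Lie algebra and the dual are identified
with $\R^3$, so that the bracket is the cross product and $G$ acts by
rotations. We write $e_1,e_2,e_3$ for the standard basis and identify
$e_3^\perp$ with $\C$ by $e_1=1$, $e_2=i$. The rotations about $e_3$
form the subgroup $\Sph^1$, and $j\in\Sph^1$ is the half-turn.

The vector field generated by $X\in\R^3$ on a $G$-manifold $M$ is
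$X_M$, and the generator of an $\Sph^1$-action is always called $Z$.
The union of the $3$-dimensional $G$-orbits is $\Mreg$, and its
complement is $\Msing$. A $G$-diffeomorphism or $G$-contactomorphism
is an equivariant one. Contact manifolds are oriented by their
contact forms, and contactomorphisms preserve the coorientation.

\section{Preliminaries}\label{preliminaries}

We use the slice theorem and invariant tubular neighborhoods for
compact groups \cite[Chapter~VI]{Bre72}. In particular, a fixed point
set is a submanifold whose tangent vectors are the fixed vectors, and
a group element that fixes a point and its tangent space acts
trivially on a connected manifold.

We also use two standard facts about compact connected oriented
surfaces $\Sigma\cong\Sigma'$. The first follows from the
classification of surfaces and the uniqueness of collars
\cite{Hir76}, the second from the cohomology sequence of
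$(\Sigma,\partial\Sigma)$.
\begin{itemize}
\item[(S1)] An orientation preserving diffeomorphism between
  neighborhoods of $\partial\Sigma$ and $\partial\Sigma'$ agrees near
  $\partial\Sigma$ with a diffeomorphism $\Sigma\to\Sigma'$.
\item[(S2)] A circle-valued map defined near $\partial\Sigma$ agrees
  near $\partial\Sigma$ with one defined on $\Sigma$ if and only if
  its degrees on the boundary circles add up to zero.
\end{itemize}

\begin{defi}
  The \textbf{moment map} $\mu:M\to\R^3$ of an invariant $1$-form
  $\alpha$ on a $G$-manifold $M$ is defined by
  $\ip{\mu}{X}=\alpha(X_M)$. The \textbf{cross-section} is
  $R=\mu^{-1}(\R_{>0}\,e_3)$. If $\alpha$ is a contact form, then
  $(M,\alpha)$ is a \textbf{contact $G$-manifold}.
\end{defi}

The map $\mu$ is equivariant, and Cartan's formula gives
\begin{equation}\label{dmu}
  \ip{d\mu(w)}{X}=d\alpha(w,X_M)\;.
\end{equation}
The first lemma is the case we need of the cross-section theorem
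\cite{LMTW98,Wil02}.

\begin{lemma}\label{cross-section}
  Let $\alpha$ be an invariant $1$-form on a $5$-dimensional
  $G$-manifold $W$, and suppose that $\mu$ has no zeros.
  \begin{enumerate}
  \item $R$ is a $3$-dimensional $\Sph^1$-manifold, $W\cong
    G\times_{\Sph^1}R$, and $\alpha$ is determined by its restriction
    $\alpha_R$. Every $3$-dimensional $\Sph^1$-manifold with an
    invariant $1$-form $\alpha_R$ such that $\alpha_R(Z)>0$ arises in
    this way.
  \item $\alpha$ is contact if and only if $\alpha_R$ is. In that
    case a basis $(w_1,w_2,w_3)$ of $T_xR$ is positive if and only if
    $((e_2)_W,(e_1)_W,w_1,w_2,w_3)$ is a positive basis of $T_xW$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The map $\mu/\abs{\mu}:W\to\Sph^2=G/\Sph^1$ is equivariant, hence a
  submersion, and $R$ is its fiber over $e_3$. Thus $(g,x)\mapsto gx$
  induces a diffeomorphism $G\times_{\Sph^1}R\to W$. The pull-back of
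  $\alpha$ to $G\times R$ is $f\eta+\alpha_R$, where
  $f=\alpha_R(Z)>0$ and $\eta$ is the left-invariant form
  $\ip{\cdot}{e_3}$ on $G$. Conversely, given $(R,\alpha_R)$, this
  form is invariant under the circle action
  $(g,x)\mapsto(g\zeta^{-1},\zeta x)$ and vanishes on its generator.
  So it descends to the quotient, with moment map $[g,x]\mapsto
  f(x)\,ge_3$.

  Put $A=\alpha_R/f$. Both $d\eta^2$ and $dA^2$ vanish for dimension
  reasons, so $\alpha\wedge d\alpha^2$ pulls back to
  $2f^3(\eta+A)\wedge d\eta\wedge dA$. Since $d\eta(e_2,e_1)=1$, its
  value on $(e_2,e_1,w_1,w_2,w_3)$ is $2f\,(\alpha_R\wedge
  d\alpha_R)(w_1,w_2,w_3)$.
\end{proof}

\begin{lemma}\label{convex}
  Let $M$ be a closed $5$-dimensional $G$-manifold in which $\Mreg$ is
  dense. If two invariant contact forms $\alpha_0,\alpha_1$ have the
  same moment map and define the same orientation, then
  $(M,\alpha_0)$ and $(M,\alpha_1)$ are $G$-contactomorphic.
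\end{lemma}
\begin{proof}
  The form $\beta=\alpha_1-\alpha_0$ is invariant and
  $\iota_{X_M}\beta=0$ for all $X$, so $\iota_{X_M}d\beta=0$ as well.
  At $p\in\Mreg$, both $\beta$ and $d\beta$ are therefore forms on the
  $2$-dimensional space $T_pM/T_p(Gp)$. Hence $\beta\wedge d\beta$
  and $d\beta^2$ vanish on $\Mreg$, and by continuity on $M$. For
  $\alpha_s=\alpha_0+s\beta$, every term of $\alpha_s\wedge
  d\alpha_s^2$ that is quadratic or cubic in $s$ contains one of these
  two factors. It follows that
  $$
  \alpha_s\wedge d\alpha_s^2=(1-s)\,\alpha_0\wedge d\alpha_0^2
  +s\,\alpha_1\wedge d\alpha_1^2\;,
  $$
  so $\alpha_s$ is contact for $0\le s\le1$. Now apply equivariant
  Gray stability \cite[Theorem~5.1]{LW01}: for a smooth path of
  invariant contact forms on a closed manifold, there is an
  equivariant isotopy $\Psi_s$ such that $\Psi_s^*\alpha_s$ is a
  positive multiple of $\alpha_0$.
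\end{proof}

Finally we recall some smooth facts about circle actions (compare
\cite{Orl72}). Let $\Sph^1$ act without fixed points on a compact
connected oriented $3$-manifold $P$. Let $\Z_k$ be the kernel of the
action, and put $T=\Sph^1/\Z_k$. The stabilizer of a point $x$ is
finite and preserves $Z$, the orientation and an invariant metric. It
thus acts on $Z^\perp\subset T_xP$ by rotations. In particular it
never acts by a reflection, that is, there are no \emph{special
exceptional} orbits. If $x\in\partial P$, it also fixes the inward
normal, and so acts trivially. By the slice theorem, $T$ acts freely
outside finitely many interior \emph{exceptional} orbits, and $B=P/T$
is a compact connected surface. We orient $B$ so that its orientation
followed by $Z$ gives that of $P$.

Suppose that $\partial P\ne\emptyset$, and let $B^*$ be $B$ punctured
at the exceptional orbits. The principal $T$-bundle over $B^*$ has a
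section $\sigma$, since $B^*$ retracts onto a graph. An exceptional
orbit generates the first homology $\Z$ of its tubular neighborhood,
and a nearby free orbit represents some $l\ge2$. The section takes a
small clockwise loop around the puncture to a class $c\in\Z$. We call
$\sigma$ \textbf{standard} if $0\le c<l$ at every puncture.
Multiplying $\sigma$ by a map $u:B^*\to T$ of degree $d$ on the loop
adds $ld$ to $c$. So (S2) shows that standard sections exist, and
that any two differ by a map $u$ of total degree zero on $\partial B$.

\section{$5$-dimensional contact $\SO(3)$-manifolds}

Hamiltonian $\SO(3)$-actions were classified in dimension~$4$ by
Iglesias \cite{Igl91} and in dimension~$6$ by Chiang \cite{Chi05}.
The contact case in between is the theorem below. From now on,
$(M,\alpha)$ is a closed connected $5$-dimensional contact
$G$-manifold with non-trivial (hence effective) action. We put
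$\Etriv=\Sph^1\times\Sph^2$ and
$\Etwist=(\R\times\Sph^2)/\bigl((t,a)\sim(t+1,-a)\bigr)$.

\begin{theorem}[Niederkr\"uger]\label{main}
  Every such $M$ has the following invariants.
  \begin{enumerate}
  \item Its principal stabilizer, which is a cyclic group $\Z_k$ with
    $k\ge1$.
  \item The closure $\Rbar$ of its cross-section. This is a compact
    connected contact $3$-manifold on which $\Sph^1$ acts with kernel
    $\Z_k$, preserving the contact form, and with neither fixed points
    nor special exceptional orbits. The function $\alpha(Z)$ is
    positive in the interior and zero on the boundary, so an orbit is
    Legendrian exactly if it lies in $\partial\Rbar$. The components
    of $\partial\Rbar$ are in bijection with those of $\Msing$.
  \item The number of components of $\Msing$ of each type. The
    possible types are $\Etriv$ and $\Etwist$ for $k=1$, and
    $\Sph^1\times\RP^2$ for $k=2$. For $k\ge3$, $\Msing$ is empty.
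  \item If $\Msing\ne\emptyset$, the Dehn-Euler number $n\in\Z$
    defined in Section~\ref{equivalence}. For $k=1$, it has the parity
    of the number of components of type $\Etwist$.
  \end{enumerate}
  Two manifolds are $G$-contactomorphic if and only if their
  invariants agree, where $\Rbar$ is taken up to
  $\Sph^1$-contactomorphism. All data subject to the stated
  conditions are realized.
\end{theorem}

\begin{remark}
  The conditions on the kernel and on the sign of $\alpha(Z)$ in (2)
  are only normalizations. Given an effective circle action whose
  Legendrian orbits are those in the boundary, one runs it at $k$-fold
  speed in the appropriate direction. The possible manifolds $\Rbar$
  are listed in \cite{KT91}, but the proof does not use that list.
\end{remark}

\begin{lemma}\label{zero set}
  We have $\Msing=\mu^{-1}(0)$. Every orbit in this set is
  Legendrian, and the stabilizer of each of its points has a line as
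  its Lie algebra. We call this line the \textbf{axis} of the point.
\end{lemma}
\begin{proof}
  If $X=\mu(p)\ne0$, the stabilizer of $p$ consists of rotations about
  $X$. It is finite, because $\alpha_p(X_M)=\abs{X}^2\ne0$.

  If $\mu(p)=0$, then $\alpha$, and hence $d\alpha$, restricts to zero
  on the orbit, which therefore has dimension at most $2$. The Lie
  algebra of the stabilizer is then a non-zero subalgebra of $\R^3$,
  so it is a line or all of $\R^3$. In the second case $G$ fixes the
  Reeb vector at $p$, and preserves a compatible complex structure on
  $\ker\alpha_p$. But $G$ has no non-trivial representation on
  $\C^2$, so it would act trivially on $T_pM$ and thus on $M$.
\end{proof}

\subsection{Examples}

One family of examples contains all the local models.

\begin{example}\label{model}
  Let $F$ be a closed $1$-manifold with a nowhere vanishing $1$-form
  $dt$ and an involution $j$ that preserves $dt$. Define
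  $$
  U_F=\bigl\{(y,a,v)\in F\times\Sph^2\times\R^3 \bigm| v\perp a\bigr\}
  \Big/\bigl((y,a,v)\sim(jy,-a,v)\bigr)\;,
  $$
  with the action $g[y,a,v]=[y,ga,gv]$ and the invariant form
  $$
  \alpha_F=dt+\ip{v}{a\times da}\;.
  $$
  The second summand equals $\ip{v\times a}{da}$, the canonical form
  of $T^*\Sph^2$, so $\alpha_F$ is contact. Its moment map is $v$,
  because $a\times(X\times a)=X-\ip{X}{a}a$. The closure of the
  cross-section is
  $$
  C_F=\bigl\{[y,e^{i\theta},re_3]\bigm| r\ge0\bigr\}\;,
  \qquad\text{on which}\quad \alpha_F=dt+r\,d\theta
  \quad\text{and}\quad Z=\partial_\theta\;.
  $$

  The singular set is $\{v=0\}$, and the axis of $[y,a,0]$ is $\R a$.
  The components of the singular set, like those of $\partial C_F$,
  correspond to the circles of $F/j$. Over such a circle there are
  three possibilities:
  \begin{itemize}
  \item $j$ exchanges two circles, and the component is $\Etriv$;
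  \item $j$ shifts one circle by half its length, and the component is
    $\Etwist$;
  \item $j$ fixes one circle pointwise, and the component is
    $\Sph^1\times\RP^2$.
  \end{itemize}
  For $v\ne0$, a non-trivial rotation that fixes $[y,a,v]$ must be the
  half-turn about $v$, and this fixes the point exactly if $jy=y$. So
  the stabilizer is trivial in the first two cases and $\Z_2$ in the
  third.
\end{example}

\subsection{Singular orbits}

Let $H\subset G$ be the group of rotations about $e_1$, and let
$F\subset M$ be its fixed point set. The half-turn $j$ normalizes
$H$, so it acts on $F$. The next lemma identifies the action and the
moment map near $\Msing$. It makes no attempt to match the contact
forms.

\begin{lemma}\label{normal form}
  The set $F$ is a closed $1$-manifold tangent to the Reeb field $Y$,
  so Example~\ref{model} applies with $dt=\alpha|_F$. There is a
  $G$-diffeomorphism from a neighborhood of $\Msing$ onto a set
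  $\{\abs{v}<\epsilon\}\subset U_F$ that takes $y\in F$ to $[y,e_1,0]$
  and under which $\mu$ becomes $v$.
\end{lemma}
\begin{proof}
  Let $y\in F$, and let $L\cong\R^3/\R e_1$ be the tangent space of
  its orbit. Since $L$ is Lagrangian in $\ker\alpha_y$,
  equation~\eqref{dmu} shows that $d\mu_y$ has kernel $\R Y\oplus L$
  and image $e_1^\perp$. So $H$ acts by standard rotations on $L$ and
  on $T_yM/(\R Y\oplus L)$, and its fixed subspace in $T_yM$ is
  $\R Y$. This proves the first claim.

  Consider the map $[y,ge_1,0]\mapsto gy$ from $\{v=0\}\subset U_F$ to
  $\Msing$. It is well defined because $je_1=-e_1$, bijective because
  each singular point has exactly one axis, and an immersion because
  $Y\notin L$. We use it to identify the two sets. Thus $\Msing$ is
  a closed $3$-dimensional submanifold with tangent bundle $\ker
  d\mu$, and $d\mu$ maps the normal plane at $[y,a,0]$ isomorphically
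  and equivariantly onto $a^\perp$.

  Take an invariant tubular neighborhood of $\Msing$, and write its
  projection locally as $p\mapsto[y(p),a(p),0]$. We would like to
  send $p$ to $[y,a,\mu]$, but $a$ need not be orthogonal to $\mu$.
  So we set
  $$
  c=\frac{\ip{a}{\mu}}{\abs{\mu}^2}\;,\qquad
  \Psi(p)=\Bigl[\,y,\ \frac{a-c\mu}{\abs{a-c\mu}},\ \mu\,\Bigr]\;.
  $$

  We claim that $c$ extends smoothly over $\Msing$. Choose a local
  orthonormal trivialization of the normal bundle for an invariant
  metric, with coordinates $q\in\Msing$ and $w\in\R^2$. The rotations
  about the axis of $q$ act on the fiber over $q$ as the full group
  $\SO(2)$. So the numerator and the denominator of $c$ are both
  smooth functions $h(q,w)$ that are invariant under rotations of $w$
  and vanish at $w=0$. Any such function is divisible by $\abs{w}^2$.
  This follows from \cite{Whi43}, or directly as follows. Invariance
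  gives $w_1\,\partial_{w_2}h=w_2\,\partial_{w_1}h$, so
  $\partial_{w_1}h$ vanishes where $w_1=0$. Hence
  $\partial_{w_1}h=w_1\tilde h$ with $\tilde h$ smooth, and then
  $\partial_{w_2}h=w_2\tilde h$. Integrating along rays, we get
  $$
  h(q,w)=\abs{w}^2\int_0^1 s\,\tilde h(q,sw)\,ds\;.
  $$
  The smooth function $\abs{\mu}^2/\abs{w}^2$ is positive at $w=0$,
  since $d\mu$ is injective on the normal planes. The claim follows.

  Along $\Msing$ we have $a-c\mu=a$, so $\Psi$ is defined and smooth
  nearby. Replacing $(y,a)$ by $(jy,-a)$ replaces $c$ by $-c$ and
  leaves $\Psi$ unchanged. The map $\Psi$ is equivariant, is the
  identity on $\Msing$, and satisfies $v\circ\Psi=\mu$. At a point of
  $\Msing$, a vector in $\ker d\Psi$ lies in $\ker d\mu=T\Msing$, and
  so is zero. As $\Msing$ is compact, the inverse function theorem
  makes $\Psi$ a diffeomorphism from an invariant neighborhood onto
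  some $\{\abs{v}<\epsilon\}$.
\end{proof}

\begin{coro}\label{structure}
  The set $\Mreg$ is dense, and assertions (1)--(3) of
  Theorem~\ref{main} hold.
\end{coro}
\begin{proof}
  Since $\Msing$ has codimension $2$, the set $\Mreg$ is dense and
  connected. By Lemma~\ref{cross-section}, $R$ is a contact
  $3$-manifold with $\alpha(Z)>0$. It is connected because
  $R/\Sph^1=\Mreg/G$ is.

  The set $R$ is closed in $\Mreg$, and near $\Msing$
  Lemma~\ref{normal form} identifies $\Rbar$ with $C_F$. So $\Rbar$
  is a compact manifold without fixed points, and $\alpha(Z)=0$ on its
  boundary $\Sph^1\cdot F$. At $y\in F$ its tangent space is spanned
  by $Y,\partial_r,Z$, and \eqref{dmu} gives
  $$
  (\alpha\wedge d\alpha)(Y,\partial_r,Z)=d\alpha(\partial_r,Z)
  =\ip{d\mu(\partial_r)}{e_3}=1\;.
  $$
  Thus $\Rbar$ is contact up to the boundary. In particular it is
  oriented, and the last part of Section~\ref{preliminaries} applies
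  to it. The $G$-stabilizer of a point of $R$ lies in $\Sph^1$, so the
  principal stabilizer is the kernel $\Z_k$ of the circle action. The
  remaining assertions can be read off from Example~\ref{model}.
\end{proof}

\subsection{Equivalence between contact
  $\SO(3)$-manifolds}\label{equivalence}

By Lemma~\ref{normal form}, the axis of a point $x\in\partial\Rbar$ is
a line $\R e^{i\theta}\subset e_3^\perp$. We record it by the
\textbf{marking} $m(x)=e^{2i\theta}$. This is a smooth map
$\partial\Rbar\to\Sph^1$ with
\begin{equation}\label{marking}
  m(\zeta x)=\zeta^2\,m(x)\quad\text{for }\zeta\in\Sph^1\;,
  \qquad F=m^{-1}(1)\;.
\end{equation}

\begin{defi}
  Let $\sigma$ be a standard section of $\Rbar$, and let $d_i$ be the
  degree of $m\circ\sigma$ on the $i$-th boundary circle of
  $B=\Rbar/\Sph^1$. The \textbf{Dehn-Euler number} is $n=\sum_i d_i$.
\end{defi}

The squaring map $T=\Sph^1/\Z_k\to\Sph^1$ has degree $2/k$. Replacing
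$\sigma$ by $u\sigma$ therefore adds $\frac2k\deg(u|_{\partial B})$ to
$n$, so $n$ is the same for all standard sections. For $k=1$,
equation~\eqref{marking} exhibits $F\to\partial B$ as the double cover
formed by the square roots of $(m\circ\sigma)^{-1}$. It is connected
over the $i$-th circle exactly if $d_i$ is odd. Hence, for $k=1$,
\begin{equation}\label{parity}
  \text{the $i$-th component of $\Msing$ is $\Etwist$}
  \iff d_i\text{ is odd}\;.
\end{equation}
This proves assertion (4) of the theorem.

\begin{remark}
  The degree $d_i$ is the intersection number of $F$ with the boundary
  of the section in the $i$-th torus. In \cite{Nie04} one intersects
  with a single component of $F$ in this torus, the marked curve, and
  doubles the result when there are two components. So the two
  definitions agree. Other conventions for intersection numbers or
  for standard sections change $n$ by an overall sign, or by a multiple
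  of $2/k$ that depends only on $\Rbar$. Neither affects the theorem.
\end{remark}

A $G$-contactomorphism $M\to M'$ multiplies the moment map by a
positive function and preserves stabilizers. It thus restricts to a
$G$-diffeomorphism of the singular sets, and to an
$\Sph^1$-contactomorphism $\Rbar\to\Rbar'$ that respects the markings.
So all the data in the theorem are invariants. The converse holds
even under a weaker hypothesis on the cross-sections.

\begin{lemma}\label{uniqueness}
  Suppose that there is an orientation preserving
  $\Sph^1$-diffeomorphism $\phi_0:\Rbar\to\Rbar'$. If there are
  singular orbits, suppose also that $M$ and $M'$ have equally many
  singular components of each type, and that $n=n'$. Then
  $(M,\alpha)$ and $(M',\alpha')$ are $G$-contactomorphic.
\end{lemma}
\begin{proof}
  We first replace $\phi_0$ by a map $\phi$ that has a simple form
  near the boundary. If the boundary is empty, we take $\phi=\phi_0$
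  and go to the last paragraph.

  Since the types agree, there is a diffeomorphism $\kappa:F\to F'$
  that commutes with $j$. In the coordinates of
  Lemma~\ref{normal form},
  $$
  \Phi_1[y,a,v]=[\kappa(y),a,v]
  $$
  is a $G$-diffeomorphism between neighborhoods of the singular sets
  with $\mu'\circ\Phi_1=\mu$. It restricts to an
  $\Sph^1$-diffeomorphism $\phi_1$ between collars of $\partial\Rbar$
  and $\partial\Rbar'$, and $m'\circ\phi_1=m$ on the boundary. In each
  of the three cases of Example~\ref{model}, a reflection $t\mapsto-t$
  commutes with $j$ and reverses the orientation of the collar. So we
  can choose $\kappa$ such that $\phi_1$ preserves orientation.

  Let $B_0$ be $B$ with small open discs around the exceptional orbits
  removed, and let $\sigma$ be a standard section. Transport both by
  $\phi_0$ to obtain $B_0'$ and a standard section $\sigma'$. Over a
  neighborhood of $\partial B_0$, define $\phi$ to be $\phi_1$ near
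  $\partial B$ and $\phi_0$ near the discs. Write
  \begin{equation}\label{pair}
    \phi(\zeta\,\sigma(b))=\zeta\,u(b)\,\sigma'(\psi(b))\;,
    \qquad\zeta\in T\;.
  \end{equation}
  Here $\psi$ is an orientation preserving diffeomorphism between
  neighborhoods of $\partial B_0$ and $\partial B_0'$, and $u$ is a
  $T$-valued map that equals $1$ near the discs. On $\partial B$ we
  have $m\circ\sigma=u^2\cdot(m'\circ\sigma'\circ\psi)$, and taking
  degrees gives
  $$
  n=\tfrac2k\deg(u|_{\partial B})+n'\;.
  $$
  So $u$ has total degree zero. By (S1) and (S2), both $\psi$ and $u$
  extend over $B_0$. Formula~\eqref{pair} over $B_0$, together with
  $\phi_0$ over the discs, now defines an orientation preserving
  $\Sph^1$-diffeomorphism $\phi:\Rbar\to\Rbar'$ that equals $\phi_1$
  near the boundary.

  By Lemma~\ref{cross-section}, the formula $\Phi(gx)=g\,\phi(x)$ for
  $x\in R$ defines an orientation preserving $G$-diffeomorphism between
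  the regular sets. Both $\mu(gx)$ and $\mu'(\Phi(gx))$ are positive
  multiples of $ge_3$, so $\mu'\circ\Phi=h\mu$ with a positive
  invariant function $h$. Near $\Msing$, the equivariant maps $\Phi$
  and $\Phi_1$ agree on $R$, so there $\Phi=\Phi_1$ and $h=1$. Hence
  $\Phi$ extends to a $G$-diffeomorphism $M\to M'$, and $h$ extends
  smoothly. The contact forms $\alpha$ and $h^{-1}\Phi^*\alpha'$ have
  the same moment map and orientation, and Lemma~\ref{convex} finishes
  the proof.
\end{proof}

\subsection{Construction of $5$-manifolds}

It remains to realize a given set of data. Let $(P,\alpha_P)$ be a
contact $\Sph^1$-manifold with kernel $\Z_k$ as in item (2) of
Theorem~\ref{main}, and put $f=\alpha_P(Z)$ and $B=P/\Sph^1$. By
Lemma~\ref{cross-section},
$$
W=G\times_{\Sph^1}(P\setminus\partial P)
$$
is a contact $G$-manifold with cross-section $P\setminus\partial P$
and principal stabilizer $\Z_k$. If $\partial P=\emptyset$, we take
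$M=W$.

Otherwise $k\in\{1,2\}$. Assign the prescribed types to the boundary
circles of $B$, and choose integers $d_i$ with sum $n$, one for each
circle. If $k=1$, choose $d_i$ odd exactly for the type $\Etwist$.
The parity condition in the theorem says that this is possible. Let
$\sigma$ be a standard section, and let $\chi$ be an $\Sph^1$-valued
map near $\partial B$ with degrees $d_i$. Since $k$ divides $2$, the
formula
$$
m(\zeta\,\sigma(b))=\zeta^2\chi(b)
$$
defines a map $m$ near $\partial P$. The set $F=m^{-1}(1)\cap\partial
P$ is a closed $j$-invariant $1$-manifold that covers $\partial B$.
Writing $m=e^{2i\theta}$, we obtain a closed invariant form $d\theta$
with $d\theta(Z)=1$.

The form $\beta=\alpha_P-f\,d\theta$ is invariant and vanishes on $Z$,
so it descends to a neighborhood of $\partial B$, as does $f$. At
points of $\partial P$ we have $f=0$, and therefore
$$
0\ne\alpha_P\wedge d\alpha_P=\beta\wedge df\wedge d\theta\;.
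$$
So $df\ne0$ there, and $\ker\beta$ is a line field transverse to
$\partial B$. On each boundary circle choose a coordinate $t\in\R/\Z$
with $\beta(\partial_t)>0$, and extend it to be constant along the
integral curves of $\ker\beta$. Then $\beta=h\,dt$ with $h>0$. With
$r=f/h$, the pair $(t,r)$ gives collar coordinates on $B$, and
$$
\alpha_P/h=dt+r\,d\theta\;.
$$
After shrinking the collar, extend $h$ to a positive invariant
function on $P$, and replace $\alpha_P$ by $\alpha_P/h$, also in the
definition of $W$.

For $y\in F$, let $r\mapsto y_r$ be the lift of the segment
$t=\mathrm{const}$ that starts at $y$ and lies in $m^{-1}(1)$. The
map
$$
[y,e^{i\theta},re_3]\mapsto e^{i\theta}y_r
$$
is an $\Sph^1$-diffeomorphism from $\{r<\epsilon\}\subset C_F$ onto a
collar of $\partial P$, and it preserves the contact form and the
marking. By Lemma~\ref{cross-section}, it identifies
$\{0<\abs{v}<\epsilon\}\subset U_F$, together with its action and
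contact form, with an open subset of $W$. Let $M$ be the result of
gluing $\{\abs{v}<\epsilon\}\subset U_F$ to $W$ by this map.

The space $M$ is Hausdorff, because two points either have different
images in $B$ or lie in a common one of the two open pieces. It is
compact and connected, because $M=G\cdot P$. So $M$ is a closed
contact $G$-manifold with $\Rbar=P$ and marking $m$. Its Dehn-Euler
number is $\sum d_i=n$. Its singular components have the prescribed
types, by \eqref{parity} if $k=1$ and by Corollary~\ref{structure} if
$k=2$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
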